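\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title{Multi-scaling Limits for Relativistic Diffusion Equations:\\
A Proof by Second Moments and Independent Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Liu and Shieh determined the large-scale and the small-scale limits of
the solution of a relativistic diffusion equation whose initial value is a
function of a homogeneous Gaussian field. We give a short proof of their four
limit theorems, treating the two scales together. For the Gaussian limits, we set
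the total frequency to zero in one factor of each chaos kernel, and then restrict
the kernels to large cubes in space. This turns the solution into a weighted sum
of independent, identically distributed variables, up to a small mean-square error.
Only second moments are computed, and the Hermite series is never truncated.
No diagrams, contractions or Malliavin calculus are needed. The non-Gaussian
limits follow from two applications of dominated convergence.}
\end{abstract}

{\it Short title:} Multi-scaling Limits by Independent Sums

{\it 2020 AMS classification numbers:} 60G60; 60F05; 60H05; 35R60.

{\it Key words:} Relativistic diffusion equations; Random initial data;
Scaling limits; Multiple It\^o--Wiener integrals; Central limit theorem.

\section{Introduction}

The subject of this paper is the random initial value problem for the
relativistic diffusion equation (RDE)
\begin{equation}\label{rde}
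\frac{\partial}{\partial t}u(t,\x)
=\big(\mm-(\mm^{\frac2\alpha}-\Delta)^{\frac\alpha2}\big)u(t,\x),
\qquad u(0,\x)=u_0(\x),\quad t>0,\ \x\in\R^n,
\end{equation}
where $\alpha\in(0,2)$, $\mm>0$, and $u_0=h(\zeta)$ for a homogeneous Gaussian
field $\zeta$. For the operator and its L\'evy process, see Carmona {\it et al.}
\cite{CMS} and Ryznar \cite{Ryznar}.

Liu and Shieh \cite{LS} showed that the solution has two scaling limits. The
large-scale limit is governed by a heat kernel which depends on $\mm$, and the
small-scale limit by the $\alpha$-stable kernel. At each scale the limit is
Gaussian or not according to the singularity of the spectral density of $\zeta$
at the origin. Their results are Theorems 1--4 below. They continue the work of
Anh and Leonenko \cite{AL1,AL2}; see Khan and Olenko \cite{KO} for recent results
of this kind. Our purpose is to prove all four theorems in a simpler way.

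The difficulty lies in the Gaussian limits. In \cite{LS} they are obtained by
the method of Breuer and Major \cite{BM}, in which all moments are computed
by diagrams. The usual modern proof of such a result truncates the Hermite series,
estimates the contractions of the kernels, and invokes the fourth moment theorems
of Nualart and Peccati \cite{NuP} and Peccati and Tudor \cite{PT}. See
\cite[Chapter 7]{NP}, as well as \cite{BBL} for spectral hypotheses,
\cite{CNN,NT} for a continuous parameter, and \cite{MPZ} for a recent account.
A third method, found in Cuzick \cite{Cuzick}, Berman \cite{Berman}, and Kratz and
Le\'on \cite{KL}, replaces the Gaussian process by a finitely dependent one. It
requires an estimate for the effect of this replacement on the nonlinear functional,
and a central limit theorem for dependent variables.

Our proof rests on one observation. Let $g$ be the square root of the spectral
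density. The $k$-th chaos kernel of the solution has the form
\[
\psi\big(L(\lambda_1+\cdots+\lambda_k)\big)\,g(\lambda_1)\cdots g(\lambda_k),
\qquad L\to\infty .
\]
It concentrates where $\lambda_1+\cdots+\lambda_k=0$, so we may replace
$g(\lambda_1)$ by $g(-\lambda_2-\cdots-\lambda_k)$. In the space variables the
kernel then becomes a {\em product}
\[
\phi_L(\y_1)\,A_k(\y_2-\y_1,\dots,\y_k-\y_1)
\]
of a slowly varying weight and a fixed square-integrable function. Such a kernel
has almost all of its mass where $\y_1,\dots,\y_k$ lie in one cell of a coarse
grid, and different cells give independent variables. The error estimates hold for
all $k$ at once. The only limit theorem we need is the classical one for
independent summands.

The method of \cite{Cuzick,Berman,KL} is the closest in spirit, since it also
localizes a white noise. Central limit theorems based on the behavior of spectral
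kernels near the hyperplane $\lambda_1+\cdots+\lambda_k=0$ go back at least to
Maruyama \cite{Maruyama} and Chambers and Slud \cite{CS}. For $k=1$, our
replacement is the familiar one of a transfer function by its value at zero, as in
Phillips and Solo \cite{PS}. What we contribute is the direct passage, through the
product form, to independent summands. For the non-Gaussian limits, we treat the
leading term by the rescaling argument of Dobrushin and Major \cite{DM}, as in
\cite{AL1,AL2,LS}; see also Taqqu \cite{Taqqu}. We dispose of all the higher terms
by a single bound, which removes the case analysis of convolution powers in \cite{LS}.

Section 2 fixes the notation and the hypotheses, Section 3 states the theorems,
and Section 4 proves them. The Appendix contains the few lines needed for Lemma 1.

\section{Preliminaries}

\subsection{The Green function}

The Green function $G(t,\cdot)$ of (\ref{rde}) is an even probability density
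\cite{CMS,Ryznar}, with
\[
\widehat G(t,\lambda):=\int_{\R^n}e^{i\langle\lambda,\x\rangle}G(t,\x)\,d\x
=e^{-t\Phi(|\lambda|^2)},\qquad
\Phi(r)=(\mm^{\frac2\alpha}+r)^{\frac\alpha2}-\mm .
\]
By the solution of (\ref{rde}) we mean the mean-square integral
\begin{equation}\label{sol}
u(t,\x;u_0(\cdot))=\int_{\R^n}G(t,\x-\y)\,u_0(\y)\,d\y .
\end{equation}

\subsection{Subordinated Gaussian initial data}

{\bf Condition A.} We have $u_0(\x)=h(\zeta(\x))$, where $\zeta$ is a real,
centered, mean-square continuous, homogeneous Gaussian field with variance $1$ and
spectral density $f$, and $\E h^2(\zeta(\mathbf 0))<\infty$.

\medskip
Thus $f$ is an even probability density. We put $g=\sqrt f$ and write
$\zeta(\x)=\int e^{i\langle\lambda,\x\rangle}g(\lambda)W(d\lambda)$, where $W$ is a
standard complex Gaussian white noise with $W(-D)=\overline{W(D)}$. The
Hermite expansion of $h$ is
\[
h=C_0+\sum_{k\ge m}C_k\frac{H_k}{\sqrt{k!}},\qquad \sum_k C_k^2<\infty,\quad C_m\ne0,
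\]
and $m\ge1$ is the Hermite rank. The next two conditions concern densities
\begin{equation}\label{dens}
f(\lambda)=B(\lambda)|\lambda|^{\kappa-n},\qquad B\in \mathrm C(\R^n),
\quad B\text{ and }f\text{ bounded on }\{|\lambda|\ge1\}.
\end{equation}

\noindent{\bf Condition B.} The density is of the form (\ref{dens}) with $\kappa>n/m$.

\medskip
\noindent{\bf Condition C.} The density is of the form (\ref{dens}) with
$0<\kappa<n/m$ and $B(\mathbf 0)>0$.

\medskip
No isotropy is assumed. The boundedness in (\ref{dens}) makes precise the
``suitable decay'' of $B$ required in \cite{LS}. It is weaker than the decay
$|\lambda|^\kappa B(\lambda)\to0$ used in the Appendix of that paper. Some such
hypothesis is needed, since continuity of $B$ and integrability of $f$ alone allow
$\int_{|\lambda|\ge1}f^2=\infty$.

Let $f^{*k}$ be the $k$-fold convolution of $f$, and let $f^{*0}$ be the unit mass
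at the origin. We only need to know about the $m$-th power.

\begin{Lemma}
{\rm (i)} Under Condition B, $f^{*m}$ is bounded and continuous.

{\rm (ii)} If $0<m\kappa<n$, the $m$-fold convolution of $|\lambda|^{\kappa-n}$ is
a finite multiple of $|\lambda|^{m\kappa-n}$. In particular,
$f^{*m}(\lambda)\le c|\lambda|^{m\kappa-n}$ under Condition C.
\end{Lemma}

\subsection{Multiple It\^o--Wiener integrals}

We write $\|\cdot\|$ for the $L^2$ norm of a function or of a random variable,
$\Lambda_k=\lambda_1+\cdots+\lambda_k$, and
$g^{\otimes k}=g(\lambda_1)\cdots g(\lambda_k)$. For $K\in L^2(\R^{nk})$ with
$K(-\lambda)=\overline{K(\lambda)}$, let
\[
I_k[K]=\frac1{\sqrt{k!}}\int'_{\R^{nk}}K(\lambda_1,\dots,\lambda_k)\,
W(d\lambda_1)\cdots W(d\lambda_k),
\]
where the prime indicates that the diagonals are excluded. We use the following
basic properties; see \cite{Major} and \cite[Section 1.1]{Nualart}.

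\begin{itemize}
\item[(W1)] The variables $I_k[K]$ are real, centered, linear in $K$, and orthogonal
for different $k$. Moreover $\|I_k[K]\|\le\|K\|$, with equality if $K$ is symmetric.

\item[(W2)] $H_k(\zeta(\x))/\sqrt{k!}=I_k[e^{i\langle\x,\Lambda_k\rangle}g^{\otimes k}]$,
by It\^o's formula.

\item[(W3)] $I_k[K(L\,\cdot)]$ has the same law as $L^{-nk/2}I_k[K]$, for $L>0$.

\item[(W4)] Let $\F F(\lambda)=(2\pi)^{-d/2}\int e^{i\langle\lambda,\y\rangle}F(\y)\,d\y$
be the unitary Fourier transform on $L^2(\R^d)$. Then $M(D)=I_1[\F\mathbf 1_D]$ is
a real white noise on $\R^n$, and for real $F\in L^2(\R^{nk})$,
\[
J_k[F]:=I_k[\F F]=\frac1{\sqrt{k!}}\int'_{\R^{nk}}F(\y_1,\dots,\y_k)\,
M(d\y_1)\cdots M(d\y_k).
\]
In particular, if $F$ vanishes outside $Q^k$, then $J_k[F]$ is a function of the
restriction of $M$ to $Q$.
\end{itemize}

To see the identity in (W4), note that both sides are bounded and linear in $F$ and
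depend only on its symmetrization. By It\^o's formula they agree on tensor powers,
which span a dense set of symmetric functions.

\section{Main results}

The theorems of this section are those of \cite{LS}, with the same numbering.
The arrow $\Rightarrow$ denotes convergence in distribution. For fields indexed by
$t>0$ and $\x\in\R^n$, it refers to the finite-dimensional distributions.

\subsection{Gaussian limits under Conditions A and B}

Put $\sigma_m^2=\sum_{k\ge m}C_k^2f^{*k}(\mathbf 0)$. The proof will show that it is finite.

\begin{Theorem}
Assume Conditions A and B. As $T\to\infty$,
\[
T^{\frac n4}\big\{u(Tt,\sqrt T\x;u_0(\cdot))-C_0\big\}\Rightarrow
\sigma_m\int_{\R^n}e^{i\langle\lambda,\x\rangle}
e^{-t\frac\alpha2\mm^{1-\frac2\alpha}|\lambda|^2}\,W(d\lambda).
\]
\end{Theorem}

At the small scale the initial field is dilated as well.

\begin{Theorem}
Assume Conditions A and B, and let $\chi>0$. As $\varepsilon\to0$,
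\[
\varepsilon^{-\frac{n\chi}2}\big\{u(\varepsilon t,\varepsilon^{\frac1\alpha}\x;
u_0(\varepsilon^{-\frac1\alpha-\chi}\cdot))-C_0\big\}\Rightarrow
\sigma_m\int_{\R^n}e^{i\langle\lambda,\x\rangle}e^{-t|\lambda|^\alpha}\,W(d\lambda).
\]
\end{Theorem}

{\bf Remark.} The proof uses the behavior of $f$ at infinity only through Lemma 1(i).
Hence both theorems hold under any decay assumption on $B$ which makes $f^{*m}$
bounded and continuous.

\subsection{Non-Gaussian limits under Conditions A and C}

\begin{Theorem}
Assume Conditions A and C. As $T\to\infty$,
\begin{multline*}
T^{\frac{m\kappa}4}\big\{u(Tt,\sqrt T\x;u_0(\cdot))-C_0\big\}\\
\Rightarrow B(\mathbf 0)^{\frac m2}\frac{C_m}{\sqrt{m!}}\int'_{\R^{nm}}
e^{i\langle\x,\Lambda_m\rangle}
\frac{\exp(-t\frac\alpha2\mm^{1-\frac2\alpha}|\Lambda_m|^2)}
{(|\lambda_1|\cdots|\lambda_m|)^{\frac{n-\kappa}2}}\prod_{l=1}^mW(d\lambda_l).
\end{multline*}
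\end{Theorem}

\begin{Theorem}
Assume Conditions A and C, and let $\chi>0$. As $\varepsilon\to0$,
\begin{multline*}
\varepsilon^{-\frac{m\kappa\chi}2}\big\{u(\varepsilon t,\varepsilon^{\frac1\alpha}\x;
u_0(\varepsilon^{-\frac1\alpha-\chi}\cdot))-C_0\big\}\\
\Rightarrow B(\mathbf 0)^{\frac m2}\frac{C_m}{\sqrt{m!}}\int'_{\R^{nm}}
e^{i\langle\x,\Lambda_m\rangle}
\frac{\exp(-t|\Lambda_m|^\alpha)}
{(|\lambda_1|\cdots|\lambda_m|)^{\frac{n-\kappa}2}}\prod_{l=1}^mW(d\lambda_l).
\end{multline*}
\end{Theorem}

{\bf Remark.} In \cite{LS} these two theorems are stated for $m>1$. The proof below
also covers $m=1$, where the limits are Gaussian.

\section{Proofs of Theorems}

We first put the two scales in a common form. For $T\ge1$ and $0<\varepsilon\le1$,
define $L$, $\Gamma_L$ and $\Gamma$ by
\[
\begin{array}{llll}
\text{large scale:}& L=\sqrt T,&
\Gamma_L(t,\lambda)=\widehat G(Tt,T^{-\frac12}\lambda),&
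\Gamma(t,\lambda)=e^{-t\frac\alpha2\mm^{1-\frac2\alpha}|\lambda|^2};\\[4pt]
\text{small scale:}& L=\varepsilon^{-\chi},&
\Gamma_L(t,\lambda)=\widehat G(\varepsilon t,\varepsilon^{-\frac1\alpha}\lambda),&
\Gamma(t,\lambda)=e^{-t|\lambda|^\alpha}.
\end{array}
\]
In both cases $L\to\infty$, and
\begin{equation}\label{green}
\Gamma_L(t,\lambda)\to\Gamma(t,\lambda),\qquad
0\le\Gamma_L(t,\lambda)\le e^{t\mm-t|\lambda|^\alpha}.
\end{equation}
Indeed, $\Phi$ is concave and $\Phi(0)=0$, so $T\Phi(r/T)$ increases from
$\Phi(r)\ge r^{\alpha/2}-\mm$ to $\Phi'(0)r$. At the small scale we have
$r^{\alpha/2}-\varepsilon\mm\le\varepsilon\Phi(\varepsilon^{-2/\alpha}r)\le r^{\alpha/2}$.

For a bounded function $\psi$ with $\psi(-\lambda)=\overline{\psi(\lambda)}$, put
\[
X(\psi)=\sum_{k\ge m}C_kI_k\big[\psi(\Lambda_k)\,g^{\otimes k}\big].
\]
By (W1),
\begin{equation}\label{var}
\|X(\psi)\|^2=\int_{\R^n}|\psi(s)|^2\rho(s)\,ds,\qquad
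\rho:=\sum_{k\ge m}C_k^2f^{*k}.
\end{equation}
Insert (W2) in (\ref{sol}). Mean-square integrals commute with bounded linear maps, so
\[
u(t,\x;u_0(a\,\cdot))-C_0=X\big(e^{ia\langle\x,\cdot\rangle}\widehat G(t,a\,\cdot)\big),
\qquad a>0.
\]
Thus, in each of the four theorems, the expression in braces equals
$X\big(e^{iL\langle\x,\cdot\rangle}\Gamma_L(t,L\,\cdot)\big)$.

Fix finitely many points $(t_j,\x_j)$ and real numbers $a_j$, and set
\[
\psi_L(\lambda)=\sum_ja_je^{i\langle\x_j,\lambda\rangle}\Gamma_L(t_j,\lambda),\qquad
\psi(\lambda)=\sum_ja_je^{i\langle\x_j,\lambda\rangle}\Gamma(t_j,\lambda).
\]
By (\ref{green}), there are constants $c_1,c_2>0$ such that
\begin{equation}\label{dom}
\psi_L\to\psi\ \text{ pointwise},\qquad
|\psi_L(\lambda)|^2\le w(\lambda):=c_1e^{-c_2|\lambda|^\alpha}.
\end{equation}
By the Cram\'er--Wold theorem, Theorems 1 and 2 reduce to
\begin{equation}\label{goalG}
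L^{\frac n2}X(\psi_L(L\,\cdot))\Rightarrow N(0,\sigma_m^2\|\psi\|^2),
\end{equation}
and Theorems 3 and 4 reduce to
\begin{equation}\label{goalN}
L^{\frac{m\kappa}2}X(\psi_L(L\,\cdot))\Rightarrow
C_mB(\mathbf 0)^{\frac m2}I_m\Big[\psi(\Lambda_m)\prod_{l=1}^m|\lambda_l|^{\frac{\kappa-n}2}\Big].
\end{equation}

\bigskip
\noindent{\bf Proofs of Theorems 1 and 2.}

\noindent The function $\rho$ is the convolution of $f^{*m}$ with the finite
measure $\sum_{k\ge m}C_k^2f^{*(k-m)}$. By Lemma 1(i) it is bounded and continuous,
and $\rho(\mathbf 0)=\sigma_m^2$.

Write $\psi=\F\phi$ with $\phi\in L^2(\R^n)$ real. Put $\phi_L=L^{-n/2}\phi(\cdot/L)$,
so that $\F\phi_L=L^{n/2}\psi(L\,\cdot)$. Let $\xi_L$ be the left side of
(\ref{goalG}). By (\ref{var}), (\ref{dom}) and dominated convergence,
\begin{equation}\label{first}
\|\xi_L\|\to\sigma_m\|\psi\|,\qquad
\|\xi_L-X(\F\phi_L)\|^2=\int|\psi_L(s)-\psi(s)|^2\rho(s/L)\,ds\to0 .
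\end{equation}
This settles the case $\psi=0$, so we may assume that $\|\psi\|=\|\phi\|=1$.

\medskip
\noindent{\it Step 1: Setting the total frequency to zero.}
For $k\ge m$, let $A_k\in L^2(\R^{n(k-1)})$ be the real function given by
\[
\F A_k(\lambda_2,\dots,\lambda_k)=g(-\lambda_2-\cdots-\lambda_k)\,
g(\lambda_2)\cdots g(\lambda_k).
\]
If $k=1$, this is the constant $g(\mathbf 0)$. We have $\|A_k\|^2=f^{*k}(\mathbf 0)$,
and hence $\sum_kC_k^2\|A_k\|^2=\sigma_m^2$. For real $\varphi\in L^2(\R^n)$ define
\begin{align}
Y(\varphi)&=\sum_{k\ge m}C_kJ_k\big[\varphi(\y_1)A_k(\y_2-\y_1,\dots,\y_k-\y_1)\big]\label{Y}\\
&=\sum_{k\ge m}C_kI_k\big[\F\varphi(\Lambda_k)\,\F A_k(\lambda_2,\dots,\lambda_k)\big].\notag
\end{align}
The second form follows from the substitution $\y_l=\y_1+\z_l$ in the Fourier
integral. By (W1), $\|Y(\varphi)\|\le\sigma_m\|\varphi\|$.

The kernels of $X(\F\phi_L)$ and $Y(\phi_L)$ differ only in that $g(\lambda_1)$ is
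replaced by $g(-\lambda_2-\cdots-\lambda_k)$. We use (W1) and integrate in the variables
$s=\Lambda_k$ and $\lambda_2,\dots,\lambda_k$, writing $\tau=\lambda_2+\cdots+\lambda_k$.
This gives
\[
\|X(\F\phi_L)-Y(\phi_L)\|^2\le\int|\psi(s)|^2\,\omega(s/L)\,ds,
\]
where
\[
\omega(s)=\int|g(s-\tau)-g(-\tau)|^2\,\nu(d\tau),\qquad
\nu=\sum_{k\ge m}C_k^2f^{*(k-1)}.
\]
Since $\rho(s)=\int f(s-\tau)\,\nu(d\tau)$, we have
\[
\omega(s)\le\int|f(s-\tau)-f(-\tau)|\,\nu(d\tau)\le2\sup\rho .
\]
As $s\to\mathbf 0$, $f(s-\tau)\to f(-\tau)$ for $\nu$-almost every $\tau$. Indeed, $f$
is continuous away from the origin, and $\nu$ charges the origin only when $m=1$,
in which case $f$ is continuous there too. Also $\rho(s)\to\rho(\mathbf 0)$, so
Scheff\'e's lemma gives $\omega(s)\to0$. By dominated convergence and (\ref{first}),
\begin{equation}\label{frozen}
\|\xi_L-Y(\phi_L)\|\to0 .
\end{equation}

\medskip
\noindent{\it Step 2: Restricting to cubes.}
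Fix $\ell>0$. For $j\in\mathbb Z^n$, let $Q_j=\ell(j+[0,1)^n)$ and
$e_j=\ell^{-n/2}\mathbf 1_{Q_j}$, and define
\[
\eta_j=\sum_{k\ge m}C_kJ_k\big[e_j(\y_1)A_k(\y_2-\y_1,\dots,\y_k-\y_1)\,
\mathbf 1_{\{\y_2,\dots,\y_k\in Q_j\}}\big].
\]
By (W4), $\eta_j$ depends only on the noise $M$ in $Q_j$, and its kernels are
translates of those of $\eta_0$. Hence {\em the $\eta_j$ are independent and identically
distributed}. They are centered, they do not depend on $L$, and
$v_\ell:=\|\eta_0\|\le\sigma_m$. Put
\[
b_j=\int\phi_Le_j,\qquad \bar\phi_L=\sum_jb_je_j,\qquad S_L=\sum_jb_j\eta_j .
\]
After a dilation, $\|\phi_L-\bar\phi_L\|$ is the $L^2$ distance between $\phi$ and its
averages on a grid of mesh $\ell/L$. Also $b_j^2\le\int_{Q_j/L}\phi^2$.
Therefore, as $L\to\infty$,
\begin{equation}\label{weights}
\|\phi_L-\bar\phi_L\|\to0,\qquad \sup_j|b_j|\to0,\qquad \sum_jb_j^2\to1 .
\end{equation}

By (\ref{Y}), the $k$-th kernel of $Y(\bar\phi_L)-S_L$ is
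\[
C_k\sum_jb_je_j(\y_1)A_k(\y_2-\y_1,\dots,\y_k-\y_1)\,
\mathbf 1_{\{\y_l\notin Q_j\text{ for some }l\}} .
\]
The terms have disjoint supports, and $\sum_jb_j^2\le1$. So (W1) gives
\[
\|Y(\bar\phi_L)-S_L\|^2\le\delta_\ell^2:=
\sum_{k\ge m}C_k^2\int A_k(\z)^2\,p_\ell(\z)\,d\z ,
\]
where $p_\ell(\z_2,\dots,\z_k)$ is the proportion of points $\y\in Q_0$ such that some
$\y+\z_l$ lies outside $Q_0$. For each $\z$, this proportion tends to $0$ as
$\ell\to\infty$. Since $\sum_kC_k^2\|A_k\|^2<\infty$, dominated convergence gives
$\delta_\ell\to0$. Finally,
$\|Y(\phi_L)-Y(\bar\phi_L)\|\le\sigma_m\|\phi_L-\bar\phi_L\|\to0$, and with
(\ref{frozen}) we obtain
\begin{equation}\label{close}
\limsup_{L\to\infty}\|\xi_L-S_L\|\le\delta_\ell .
\end{equation}

\medskip
\noindent{\it Step 3: The classical central limit theorem.}
As $r\to0$, we have $\log\E e^{ir\eta_0}=-\frac12v_\ell^2r^2+o(r^2)$. By
(\ref{weights}), for each real $\theta$,
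\[
\E e^{i\theta S_L}=\prod_j\E e^{i\theta b_j\eta_0}\to e^{-\theta^2v_\ell^2/2}.
\]
Moreover $\|S_L\|\to v_\ell$ and $\|\xi_L\|\to\sigma_m$, so (\ref{close}) shows that
$|v_\ell-\sigma_m|\le\delta_\ell$. The functions $r\mapsto e^{i\theta r}$ and
$r\mapsto e^{-\theta^2r^2/2}$ are $|\theta|$-Lipschitz. Hence
\[
\limsup_{L\to\infty}\big|\E e^{i\theta\xi_L}-e^{-\theta^2\sigma_m^2/2}\big|
\le2|\theta|\delta_\ell .
\]
Letting $\ell\to\infty$ proves (\ref{goalG}). \qed

\bigskip
\noindent{\bf Proofs of Theorems 3 and 4.}

\noindent We split the left side of (\ref{goalN}) into the term $k=m$ and the sum
$R_L$ of the terms $k>m$.

\medskip
\noindent{\it The leading term.} By (W3) and (\ref{dens}), it has the same law as
\[
C_mI_m\Big[\psi_L(\Lambda_m)\prod_{l=1}^mB(\lambda_l/L)^{\frac12}
|\lambda_l|^{\frac{\kappa-n}2}\Big].
\]
This kernel converges almost everywhere. Its squared modulus is at most
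$(\sup B)^mw(\Lambda_m)\prod_l|\lambda_l|^{\kappa-n}$. By Lemma 1(ii), the integral of
this bound is a multiple of $\int w(s)|s|^{m\kappa-n}ds$, which is finite. So the
kernel converges in $L^2$, and by (W1) the displayed variable converges in mean
square to the right side of (\ref{goalN}).

\medskip
\noindent{\it The remainder.} The function $\mu=\sum_{k>m}C_k^2f^{*(k-m)}$ is
integrable, and $\sum_{k>m}C_k^2f^{*k}=f^{*m}*\mu$. By (W1), (\ref{dom}) and Lemma 1(ii),
\[
\|R_L\|^2\le cL^{m\kappa}\iint w(Ls+L\tau)\,|s|^{m\kappa-n}\mu(\tau)\,ds\,d\tau
=c\int P(L\tau)\,\mu(\tau)\,d\tau ,
\]
where $P(\tau)=\int w(s+\tau)|s|^{m\kappa-n}ds$. For every $a>0$,
\[
P(\tau)\le\sup_{|s|\le a}w(s+\tau)\int_{|s|\le a}|s|^{m\kappa-n}ds
+a^{m\kappa-n}\int w .
\]
Thus $P$ is bounded. Letting $|\tau|\to\infty$ and then $a\to\infty$, we see that $P$
vanishes at infinity. Dominated convergence gives $\|R_L\|\to0$, and (\ref{goalN})
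follows by Slutsky's lemma. \qed

\bigskip
\noindent{\bf Appendix: Proof of Lemma 1.}

(i) If $m=1$, then $\kappa>n$, and $f$ is bounded and continuous by (\ref{dens}).
Let $m\ge2$ and $p=m/(m-1)$. The inequality $\kappa>n/m$ says that $(n-\kappa)p<n$, so
$f^p$ is integrable on the unit ball. Outside the ball, $f$ is bounded and
integrable. Hence $f\in L^p$, and Young's inequality gives $f^{*(m-1)}\in L^m$.
The exponents $p$ and $m$ are conjugate. So $f^{*m}=f*f^{*(m-1)}$ is bounded by
H\"older's inequality, and continuous because translation is continuous in $L^p$.

(ii) This is the classical composition rule for Riesz kernels. Let $a,b>0$,
$a+b<n$ and $s\ne\mathbf 0$. The integral $\int|s-\tau|^{a-n}|\tau|^{b-n}d\tau$ is finite,
since both singularities are integrable and the integrand is $O(|\tau|^{a+b-2n})$ at
infinity. By rotation and dilation, it is a constant multiple of $|s|^{a+b-n}$.
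Apply this $m-1$ times. The bound on $f^{*m}$ follows because $B$ is bounded. \qed

\end{document}
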